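\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\barB{\overline{B}}
\def\GP{\mathcal{GP}}
\def\A{\mathcal{A}}
\def\M{\mathcal{M}}
\def\U{\mathcal{U}}
\def\W{\mathcal{W}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\n{\mathbf{n}}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title[Gleason parts in the fibers of the ball algebra]{Gleason parts in the fibers of the ball algebra of a Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex Banach space that admits a non-compact operator into some $\ell_q$, $q<\infty$. This covers, under any equivalent norm, every space containing $\ell_1$ and every infinite-dimensional space of nontrivial type. We prove that, in the spectrum of the algebra of uniformly continuous holomorphic functions on $B_X$, the fiber over each $z\in B_X$ meets at least $2^{\mathfrak c}$ Gleason parts. If $X$ is separable or contains $\ell_1$, the same holds for each $z\in B_{X''}$. If the norm is uniformly $\C$-convex, every fiber over $B_{X''}$ contains at least $2^{\mathfrak c}$ strong boundary points. This extends the theorems of Carando, Dimant and Rodr\'iguez for $\ell_p$ and confirms their conjecture on strong boundary points.
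\end{abstract}

\maketitle

\section{Introduction}

The spectrum of an algebra of holomorphic functions carries two classical partitions. The \emph{parts} of Gleason \cite{Gle} tell us where analytic structure can be found, and the \emph{fibers} of Schark \cite{Sch} sort the homomorphisms by their values on linear functions. For the ball of an infinite-dimensional space, the theory starts with \cite{ACG,CGJ}. A new feature there is that fibers over interior points can be thick, that is, have more than one element. This happens as soon as some polynomial fails to be weakly continuous on bounded sets \cite{ACLM,AFGM}. It is much harder to decide whether such a fiber meets more than one part.

Let $X$ be a complex Banach space with open unit ball $B_X$, dual $X'$ and bidual $X''$. We write $\A_u(B_X)$ for the algebra of uniformly continuous holomorphic functions on $B_X$ with the supremum norm. For $z\in\barB_{X''}$, the fiber $\M_z$ consists of the homomorphisms in its spectrum whose restriction to $X'$ is $z$.

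The joint study of fibers and parts for this algebra was begun in \cite{ADLM}. Dimant, Lassalle and Maestre \cite{DLM} showed that, for $X=\ell_p$ with $1<p<\infty$, the fiber over $z\in B_{\ell_p}$ meets $2^{\mathfrak c}$ parts if $z=0$ or if $p$ is an integer. The work closest to ours is that of Carando, Dimant and Rodr\'iguez \cite[Thms.~3.2 and 4.1]{CDR}. They proved that every interior fiber contains $2^{\mathfrak c}$ parts when $1<p<\infty$, and meets $2^{\mathfrak c}$ parts when $p=1$. For $1<p<\infty$ they also found $\mathfrak c$ strong boundary points over each finitely supported $z\in B_{\ell_p}$ with $\|z\|^p$ rational, and conjectured that such points exist over every $z\in B_{\ell_p}$, a question raised in \cite{DLM}. These arguments compute the exact norms of explicit polynomials, so they depend on the particular norm of $\ell_p$.

We show that the abundance of parts follows from a mild isomorphic condition:
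\begin{equation}\label{star}\tag{$*$}
\text{there is a non-compact operator from $X$ into $\ell_q$ for some $1\le q<\infty$.}
\end{equation}
Under \eqref{star}, the fiber over every $z\in B_X$ meets at least $2^{\mathfrak c}$ parts. So does the fiber over every $z\in B_{X''}$ when $X$ is separable or contains $\ell_1$. Condition \eqref{star} holds for all spaces containing $\ell_1$, all infinite-dimensional spaces of nontrivial type, and all spaces having one of these as a quotient. Thus the result applies to every renorming of $\ell_p$ and $L_p[0,1]$ ($1\le p\le\infty$), of $C[0,1]$, of the disc algebra and of the compact operators on $\ell_2$. For separable $X$ the number $2^{\mathfrak c}$ is optimal, since the whole spectrum has at most this cardinality.

Some hypothesis is needed, as all fibers are singletons for $X=c_0$. Two cases are not settled here. We do not know whether \eqref{star} can be replaced by the mere thickness of the fibers. Also, when $X$ is non-separable and does not contain $\ell_1$, our general argument reaches only those points of $B_{X''}$ that are weak-star limits of sequences from $X$.

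The article is arranged as follows. Section 2 gives a way of counting parts and reduces the problem to a perturbation property of the ball. We verify this property for spaces not containing $\ell_1$ in Section 3 (Theorem \ref{thm:nol1}) and, by a different argument, for spaces containing $\ell_1$ in Section 4 (Theorem \ref{thm:l1}). In both cases the point is to find functionals that are almost invariant under rotations, although the norm may have no symmetries. In Section 5 we assume in addition that $X$ is uniformly $\C$-convex and prove that every interior fiber contains at least $2^{\mathfrak c}$ strong boundary points (Theorem \ref{thm:sbp}). This applies to all infinite-dimensional uniformly convex spaces and $L_1$-spaces, and proves the conjecture mentioned above.

\section{Preliminaries and general results}

We abbreviate $\A=\A_u(B_X)$ and denote by $\M$ its spectrum, with the $w^*$-topology. For $f\in X'$ and $x\in X''$ we write $f(x)$ for $x(f)$. Given an ultrafilter $\W$, a statement holds for \emph{$\W$-almost all} indices if it holds on a set in $\W$. We refer to \cite{Din} for holomorphic functions, to \cite{Gam} for uniform algebras, and to \cite{AK} for type and spreading models.

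\subsection*{\textsc{Fibers and Gleason parts}}
Each $x\in\barB_{X''}$ defines an evaluation $\delta_x\in\M_x$ through the canonical extension to the bidual. If $h$ is in the closed unital subalgebra generated by $X'$, then $h$ extends $w^*$-continuously to $\barB_{X''}$, and $\delta_x(h)$ is the value $h(x)$ of this extension.

By the Hahn--Banach theorem, each $\varphi\in\M$ extends to a positive norm-one functional on $\ell_\infty(B_X)$. In particular, if $\re G\ge-\eps$ on $B_X$, then $\re\varphi(G)\ge-\eps$. The Gleason part of $\psi$ is $\GP(\psi)=\{\varphi:\|\varphi-\psi\|<2\}$. We use Harnack's inequality \cite[Ch.~VI]{Gam}: if $\varphi\in\GP(\psi)$, there is $c>0$ such that
\begin{equation}\label{eq:harnack}
\re\psi(G)\ge c\,\re\varphi(G)\quad\text{for all $G\in\A$ with $\re G\ge0$.}
\end{equation}

If $h_n\in\A$ and $\sum_n(|h_n(x)|+\|dh_n(x)\|)$ is bounded on $B_X$, then the pointwise sum $\sum_nh_n$ is holomorphic and Lipschitz, so it belongs to $\A$. Our series are understood in this sense. They need not converge in norm.

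The following examples show two limits on what can be expected for an arbitrary norm.

\begin{exa}\label{ex}
(a) Let $X=\C\oplus_\infty\ell_2$ and $\varphi\in\M_{(w,y)}$ with $|w|<1$. Put $\Psi_\lambda(\zeta,x)=(\lambda,x)$ and $\varphi_\lambda(f)=\varphi(f\circ\Psi_\lambda)$ for $|\lambda|<1$. This is an analytic disc, so it lies in one part. Moreover $\varphi_\lambda\in\M_{(\lambda,y)}$, and $\varphi_w=\varphi$ because $\zeta-w$ divides $f-f\circ\Psi_w$ for every polynomial $f$. Hence no part is \emph{contained} in an interior fiber.

(b) Let $X=c_0\oplus_\infty\ell_2$ and $\varphi_\lambda=\lim_{n}\delta_{(e_n,\lambda e_n)}$ along a free ultrafilter. Polynomials on $c_0$ are weakly continuous on bounded sets, so $\varphi_0=\delta_0$ and $\varphi_{1/2}\in\GP(\delta_0)$. Yet $\varphi_{1/2}$ takes the value $1/4$ at each of the norm-one homogeneous polynomials $(u,v)\mapsto\sum_nu_n^mv_n^2$. Thus a homomorphism of radius one, in the sense of \cite{ACG}, may lie in $\GP(\delta_0)$. This answers the question that follows \cite[Lem.~2.2]{CDR}.
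\end{exa}

\subsection*{\textsc{Summable functionals}}
We use \eqref{star} in the following standard form. The argument for spaces with type goes back to Farmer and Johnson \cite{FJ}.

\begin{lem}\label{lem:y}
Condition \eqref{star} holds if and only if there are an integer $q\ge2$ and a sequence $(y_n)\subset X'$ such that
\begin{equation}\label{eq:y}
\beta:=\inf_n\|y_n\|>0\quad\text{and}\quad\sum_n|y_n(x)|^q\le\|x\|^q\quad(x\in X).
\end{equation}
Such a sequence is weakly null. It exists whenever $X$ is infinite-dimensional and has nontrivial type.
\end{lem}

\begin{proof}
If $T:X\to\ell_s$ is not compact, there are disjointly supported norm-one functionals $u_n$ on $\ell_s$ with $\inf_n\|u_n\circ T\|>0$. Take $y_n=u_n\circ T/\|T\|$ and $q\ge s$. Conversely, \eqref{eq:y} makes $x\mapsto(y_n(x))$ a non-compact operator into $\ell_q$. By Goldstine's theorem \eqref{eq:y} also holds on $X''$, so $(y_n)$ is weakly null.

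If $X$ has nontrivial type, then $X'$ has some type $s>1$. By Rosenthal's theorem it contains a normalized weakly null sequence $(y_n)$, and we may assume that it generates a spreading model. This model is unconditional and has type $s$. After passing to a subsequence, we get $\|\sum_{n\in F}c_ny_n\|\le C|F|^{1/s}$ whenever $|c_n|\le1$ and $|F|\le2^{\min F}$. An arbitrary finite $F$ satisfies the last condition after the removal of at most $\log_2|F|$ elements, so the estimate holds for all $F$ with a larger $C$. The $m$-th largest of the numbers $|y_n(x)|$ is then at most $Cm^{1/s-1}\|x\|$, and a multiple of $(y_n)$ satisfies \eqref{eq:y} for large $q$.
\end{proof}

\subsection*{\textsc{General results}}
A \emph{weight} is a sequence $\tau=(\tau_n)$ of non-negative functions on $B_X$ with $\sum_n\tau_n\le1$. We put $\tau_M=\sum_{n\in M}\tau_n$.

Let $\mathcal T$ be a countable family of weights. We say that $\varphi\in\M$ \emph{detects} an ultrafilter $\U$ on $\N$ if for every $\eps>0$ there are $\tau\in\mathcal T$ and $C>0$ with the following property: for each $M\in\U$, some $G\in\A$ satisfies
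\[
|G|\le C\tau_M,\qquad \re G\ge-\eps,\qquad\re\varphi(G)\ge1/2.
\]

\begin{lem}\label{lem:count}
Fix $\mathcal T$. If every free ultrafilter on $\N$ is detected by some element of a set $S\subset\M$, then $S$ meets at least $2^{\mathfrak c}$ Gleason parts.
\end{lem}

\begin{proof}
Fix $\psi\in\M$ and a positive extension $\overline\psi$ to $\ell_\infty(B_X)$. For $\tau\in\mathcal T$, the set function $M\mapsto\overline\psi(\tau_M)$ is finitely additive and has mass at most one. Finitely many distinct ultrafilters contain pairwise disjoint sets. Hence only countably many $\U$ satisfy $\inf_{M\in\U}\overline\psi(\tau_M)>0$ for some $\tau\in\mathcal T$.

Suppose that $\varphi\in\GP(\psi)$ detects $\U$. Take $c$ from \eqref{eq:harnack} and $\eps=c/4$. Applying \eqref{eq:harnack} to $G+\eps$, we get $C\overline\psi(\tau_M)\ge\re\psi(G)\ge c/4$ for all $M\in\U$. So the elements of one part detect only countably many ultrafilters in total, while there are $2^{\mathfrak c}$ free ultrafilters.
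\end{proof}

Next we introduce the functions that we will add up. They vanish to high order where a functional $y$ vanishes, and their real parts are almost non-negative provided that $y$ can be rotated at little cost. Given an integer $k\ge3$, let $\Omega$ be the group of roots of unity of order dividing $24k$, and let
\[
\gamma=\cos\frac{\pi}{24k}-\cos\frac{\pi}{12k}>0.
\]
For $a,y\in X'$ with $\|y\|\le1$, and numbers $\rho\ge\|a+y\|$ and $N\ge1$, define
\[
H[a,y,\rho,N]=y^k\,\bigl(1+N(\rho-a-y)\bigr)^{-1/2},
\]
with the principal branch. This function lies in the closed algebra generated by $X'$.

\begin{lem}\label{lem:sector}
Let $H=H[a,y,\rho,N]$, let $q<k$ be a positive integer, and suppose that $\|a+\omega y\|\le\rho+\eta$ for all $\omega\in\Omega$, where $\eta\ge0$. For $x\in\barB_{X''}$ put $t=y(x)$ and $s=\rho-a(x)-y(x)$. Then:
\begin{enumerate}[\upshape(i)]
\item $|H(x)|\le|t|^q$ and $\|dH(x)\|\le(k+N\rho)|t|^q$;
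\item $\re H(x)\ge-\max\bigl\{(2\eta/\gamma)^{k-q},\,(2/(\gamma N))^{1/2}\bigr\}\,|t|^q$;
\item if $2\rho N^2\re s\le1$ and $\gamma|t|>\eta+1/N$, then $\re H(x)\ge|t|^k/3$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $|t|\le1$ and $\re s\ge0$, which gives (i). For the rest we may assume $t\ne0$. If $|\arg t|\le\pi/(12k)$, then $|\arg H(x)|\le\pi/12+\pi/4$, and so
\begin{equation}\label{eq:alt1}
\re H(x)\ge|H(x)|/2.
\end{equation}
Otherwise, choose $\omega\in\Omega$ with $|\arg(\omega t)|\le\pi/(24k)$. Then $\rho+\eta\ge\re(a(x)+\omega t)\ge\rho-\re s+\gamma|t|$, that is,
\begin{equation}\label{eq:alt2}
\gamma|t|\le\eta+\re s.
\end{equation}
In this case either $|t|\le2\eta/\gamma$, or $\re s\ge\gamma|t|/2$ and hence $|H(x)|\le(2/(\gamma N))^{1/2}|t|^{k-1/2}$. Since $|H(x)|\le|t|^k$, this proves (ii).

Finally, $|\rho-s|\le\rho$ implies $|s|^2\le2\rho\re s$. Under the hypotheses of (iii) we thus have $|s|\le1/N$, and \eqref{eq:alt2} fails. So \eqref{eq:alt1} holds, and $|H(x)|\ge|t|^k/\sqrt2$.
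\end{proof}

Sums of such functions will give homomorphisms in the fiber at distance close to $2$ from $\delta_0$. To reach distance $2$ we have to repeat the construction infinitely often without losing what has been gained. The next definition describes one step.

\begin{defn}\label{def:P}
Let $Z$ be $X$ or $X''$, and let $\tau=(\tau_i)$ be a weight. The pair $(Z,\tau)$ has the \emph{perturbation property} if the following holds. Given $0<\eps\le1$, a sequence $(x_i)\subset Z$ with $\sup_i\|x_i\|<1$ and a free ultrafilter $\W$ on $\N$, there are constants $C>0$ and $0<\sigma\le1$, functions $h_i\in\A$ and countable sets $D_i\subset\barB_Z$ such that:
\begin{enumerate}
\item[(P1)] $|h_i|\le C\tau_i$, and for every $M\subset\N$ the sum $\sum_{i\in M}h_i$ belongs to $\A$ and has real part at least $-\eps$;
\item[(P2)] for each $i$ and $v\in D_i$ there are $f,g\in\barB_{X'}$ such that $\re\delta_w(h_i)\ge1$ whenever $w\in\barB_{X''}$, $|f(w-v)|\le\sigma$ and $|g(w-v)|\le\sigma$;
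\item[(P3)] for each $m\in\N$, $\W$-almost all $i$ have this property: for all $f_1,\dots,f_m\in\barB_{X'}$ there is $v\in D_i$ with $\max_j|f_j(v-x_i)|\le1/m$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:iterate}
Suppose that $(Z,\tau)$ has the perturbation property, and that $z$ is the $w^*$-limit of a sequence $(x_n)\subset Z$ with $\sup_n\|x_n\|<1$. Then $\M_z$ meets at least $2^{\mathfrak c}$ Gleason parts.
\end{prop}

\begin{proof}
For each $j$ fix a bijection of $\N^j$ with $\N$. This lets us index $\tau$ by $\N^j$ and use Definition \ref{def:P} with this index set. Define the weight $\tau^j$ by $\tau^j_n=\sum\{\tau_i:i\in\N^j,\ i_1=n\}$, and let $\mathcal T=\{\tau^j:j\in\N\}$. By Lemma \ref{lem:count}, it suffices to detect a given free ultrafilter $\U$ by an element of $\M_z$.

We construct families $(x_i)_{i\in\N^j}$ in $Z$ and free ultrafilters $\W_j$ on $\N^j$, starting from the given sequence and $\W_1=\U$. At stage $j$, apply the perturbation property with $\eps=1/(j+1)$ to get $C_j$, $\sigma_j$, $h_i$ and $D_i$. List $D_i$ as $\{v_{(i,l)}:l\in\N\}$, with repetitions if necessary. By (P3), almost all $D_i$ are non-empty; for the others put $v_{(i,l)}=x_i$. Define
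\[
x_{(i,l)}=\Bigl(1-\frac{\sigma_j}4\Bigr)v_{(i,l)}+\frac{\sigma_j}4\,x_i .
\]
Then $\sup\|x_{(i,l)}\|<1$ and $\|x_{(i,l)}-v_{(i,l)}\|\le\sigma_j/2$. By (P3), the sets
\[
\{(i,l):\ i\in W,\ |f_i(x_{(i,l)}-x_i)|\le\theta\},
\]
where $W\in\W_j$, $\theta>0$ and $(f_i)\subset\barB_{X'}$, have the finite intersection property. Let $\W_{j+1}$ be an ultrafilter containing them all. It projects onto $\W_j$, so it is free.

Write $i|j$ for the first $j$ coordinates of $i$. By telescoping, for $J\ge j$ and every family in $\barB_{X'}$ indexed by $\N^j$,
\begin{equation}\label{eq:tele}
\lim_{i,\W_J}f_{i|j}(x_i-x_{i|j})=0.
\end{equation}
Let $\varphi_J=\lim_{i,\W_J}\delta_{x_i}$. Taking $j=1$ and constant families in \eqref{eq:tele}, we see that $\varphi_J\in\M_z$. Now let $j<J$, and apply \eqref{eq:tele}, with $j+1$ in place of $j$, to the functionals that (P2) attaches to the points $v_{i|(j+1)}$. We obtain $\re\delta_{x_i}(h_{i|j})\ge1$ for $\W_J$-almost all $i$.

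For $M\in\U$ put $G_{j,M}=\sum\{h_i:i\in\N^j,\ i_1\in M\}$. By (P1), $|G_{j,M}|\le C_j\tau^j_M$ and $\re G_{j,M}\ge-1/(j+1)$. For $\W_J$-almost all $i$, the function $h_{i|j}$ is a term of $G_{j,M}$, and the sum of the other terms has real part at least $-1/2$. Therefore $\re\varphi_J(G_{j,M})\ge1/2$ for all $J>j$. Any cluster point of $(\varphi_J)$ lies in $\M_z$ and detects $\U$.
\end{proof}

\section{Spaces not containing $\ell_1$}

This section contains our first main result. It covers in particular all reflexive spaces satisfying \eqref{star}.

\begin{thm}\label{thm:nol1}
Suppose that $X$ satisfies \eqref{star} and does not contain $\ell_1$. Then $\M_z$ meets at least $2^{\mathfrak c}$ Gleason parts for every $z\in B_X$. If $X$ is separable, the same holds for every $z\in B_{X''}$.
\end{thm}

We need two known facts about spaces not containing $\ell_1$. First, each point in the weak closure of a bounded set is the weak limit of a sequence from that set. For separable spaces see \cite{Ros,BFT}; the general case follows because the weak topology is countably tight, by Kaplansky's theorem. Second, if $X$ is also separable, each $z\in X''$ is the $w^*$-limit of a sequence in $\|z\|\barB_X$ \cite{OR}.

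Fix $q$, $\beta$ and $(y_n)$ as in \eqref{eq:y}. Put $k=2q+1$, with the corresponding $\Omega$ and $\gamma$. Passing to a subsequence, we assume that $(y_n)$ generates a spreading model
\[
\Bigl\|\sum_jc_je_j\Bigr\|_E=\lim_{n_1<n_2<\cdots,\ n_1\to\infty}\Bigl\|\sum_jc_jy_{n_j}\Bigr\|.
\]
Since $(y_n)$ is weakly null, deleting coordinates does not increase this norm. Hence multiplying the coordinates by complex numbers of modulus at most one increases it by a factor of at most $4$. Let $S$ be the shift $e_j\mapsto e_{j+1}$. The first step is to find approximate eigenvectors of $S$, an idea taken from Lemberg's proof of Krivine's theorem \cite{Lem}. We need explicit bounds.

\begin{lem}\label{lem:shift}
For every integer $L\ge24k$ there is $c=\sum_{j\le4L}c_je_j$ with $\|c\|_E=1/2$ and $\sum_j|c_j|\le8L/\beta$ such that, for each $\omega\in\Omega$, some $m\ge0$ satisfies $\|S^mc-\omega c\|_E\le576k/L$.
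\end{lem}

\begin{proof}
Let $\lambda=\|e_1+\dots+e_{2L}\|_E\ge\beta$, let $\omega_0$ generate $\Omega$, and put
\[
b=\sum_{j=1}^{4L}\Bigl(1-\frac{|j-2L|}{2L}\Bigr)\omega_0^{-j}e_j .
\]
The moduli of the coefficients add up to $2L$. At least $2L$ of them are $\ge1/2$, so $\|b\|_E\ge\lambda/8$. For $0\le m<24k$, the vector $S^mb-\omega_0^mb$ has at most $6L$ non-zero coefficients, each of modulus at most $12k/L$. Its norm is therefore at most $4\cdot(12k/L)\cdot3\lambda\le(1152k/L)\|b\|_E$. Take $c=b/(2\|b\|_E)$.
\end{proof}

For such a $c$ and a tuple $\n=(n_1<\dots<n_{4L})$, we write $y_\n=\sum_jc_jy_{n_j}$ and $\eta=576k/L$. In the next lemma it is essential that $\theta$ can be taken much smaller than $\eta$.

\begin{lem}\label{lem:faces}
Let $x\in X$ with $\|x\|\le r<1$, let $0<\theta\le1/4$, and let $N_0\subset\N$ be infinite. There are $a\in X'$, $\rho\le1/(1-r)$, pairwise disjoint tuples $\n_l$ in $N_0$, and points $v_l\in\barB_X$ converging weakly to $x$, such that for all $l$ and all $\omega\in\Omega$,
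\begin{gather}
\|y_{\n_l}\|\le1,\qquad\|a+y_{\n_l}\|\le\rho,\qquad\|a+\omega y_{\n_l}\|\le\rho+\eta,\label{eq:good}\\
\re(a+y_{\n_l})(v_l)\ge\rho-4\theta,\qquad\re y_{\n_l}(v_l)\ge\frac{1-r}4-\theta.\label{eq:near}
\end{gather}
\end{lem}

\begin{proof}
Fix a free ultrafilter on $N_0$, and let $\lim_\n=\lim_{n_1}\cdots\lim_{n_{4L}}$ be the iterated limit along it. This is the limit along an ultrafilter on the set of tuples. For $a\in X'$ and $\lambda\in\C$ define
\[
\mathcal N(a,\lambda)=\lim_\n\|a+\lambda y_\n\|,\qquad
\mu=\inf_{a\in X'}\bigl(\mathcal N(a,1)-\re a(x)\bigr).
\]
Replacing $c$ by $S^mc$ only adds unused variables to the iterated limit. So Lemma \ref{lem:shift} gives $\mathcal N(a,\omega)\le\mathcal N(a,1)+\eta$ for all $a$ and all $\omega\in\Omega$.

Since $y_\n\to0$ weakly, $\mathcal N(a,1)\ge\|a\|$. Together with $\mathcal N(0,1)=1/2$, this yields $\mathcal N(a,1)\ge1/4$ and
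\[
\mathcal N(a,1)-\re a(x)\ge(1-r)\,\mathcal N(a,1).
\]
Hence $(1-r)/4\le\mu\le1/2$. Choose $a$ with $\mathcal N(a,1)-\re a(x)<\mu+\theta$, and put $\rho=\mathcal N(a,1)+\theta$. Then $\rho\le(1/2+2\theta)/(1-r)\le1/(1-r)$. Almost all tuples satisfy \eqref{eq:good}; call them \emph{good}.

We claim that, for every $m$, the point $x$ is in the weak closure of
\[
S_m=\{v\in\barB_X:\ \re y_\n(v)>\mu-\theta\text{ for some good $\n$ with $n_1>m$}\}.
\]
Given $f_1,\dots,f_s\in X'$, let $K\subset\C^{s+1}$ be the closure of the set of all limits
\[
\lim_\n\bigl(f_1(v_\n),\dots,f_s(v_\n),y_\n(v_\n)\bigr),\qquad v_\n\in\barB_X.
\]
It is compact and convex, with support function $(\alpha,\lambda)\mapsto\mathcal N(\sum_j\alpha_jf_j,\lambda)$. The claim follows if $K$ meets $\{(f_1(x),\dots,f_s(x),t):\re t\ge\mu\}$. If it did not, separation would give $f\in X'$ and $\lambda\ge0$ with $\mathcal N(f,\lambda)<\re f(x)+\lambda\mu$. This contradicts $\|x\|\le1$ if $\lambda=0$, and the definition of $\mu$ if $\lambda>0$.

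Now take $e\in X$ and $f\in X'$ with $f(e)=1$, and let
\[
S_m'=\{v+e/m:\ v\in S_m,\ |f(v-x)|<1/(2m)\}.
\]
By the claim, $x$ is in the weak closure of the bounded set $\bigcup_mS'_m$. So it is the weak limit of a sequence $v_l+e/m_l\in S'_{m_l}$. As $|f(w-x)|>1/(2m)$ for $w\in S'_m$, we have $m_l\to\infty$. Thus $v_l\to x$ weakly, and $\re y_{\n_l}(v_l)>\mu-\theta$ for good tuples $\n_l$ whose first entries tend to infinity. Along a subsequence the tuples are disjoint and $|a(v_l-x)|<\theta$. Then
\[
\re(a+y_{\n_l})(v_l)>\re a(x)+\mu-2\theta>\rho-4\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nol1}]
Split $\N$ into infinite sets $N_i$, $i\in\N$, and put $\tau_i=\sum_{n\in N_i}|y_n|^q$. By Proposition \ref{prop:iterate} and the result of \cite{OR} quoted above, it suffices to show that $(X,\tau)$ has the perturbation property.

Let $\eps$ and $(x_i)$ be given. Put $r=\sup_i\|x_i\|$, $R=1/(1-r)$, $\kappa=(1-r)/8$ and $\Lambda=6\kappa^{-k}$. Since $\eta=576k/L$, we can choose first $L$ and then $N$ so that $\eta+1/N<\gamma\kappa$ and
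\begin{equation}\label{eq:choice}
\Lambda\,(8L/\beta)^q\max\bigl\{(2\eta/\gamma)^{q+1},\,(2/(\gamma N))^{1/2}\bigr\}\le\eps.
\end{equation}
Then choose $0<\theta\le\kappa/2$ with $10RN^2\theta\le1$. Apply Lemma \ref{lem:faces} to $x_i$ and $N_i$. This gives $a_i$, $\rho_i$, functionals $y_{i,l}=y_{\n_l}$ and points $v_{i,l}$. Define
\[
h_i=\Lambda\sum_lH[a_i,y_{i,l},\rho_i,N],\qquad D_i=\{v_{i,l}:l\in\N\}.
\]
The tuples are disjoint, so $\sum_l|y_{i,l}|^q\le(8L/\beta)^q\tau_i$. By Lemma \ref{lem:sector}(i),(ii) and \eqref{eq:choice}, every subseries of $\Lambda\sum_{i,l}H[a_i,y_{i,l},\rho_i,N]$ belongs to $\A$ and has real part at least $-\eps$. Also $|h_i|\le\Lambda(8L/\beta)^q\tau_i$. This gives (P1), and (P3) holds because $v_{i,l}\to x_i$ weakly.

For (P2), take $f=(a_i+y_{i,l})/R$, $g=y_{i,l}$ and $\sigma=\theta/R$. If $w\in\barB_{X''}$ is $\sigma$-close to $v_{i,l}$ on $f$ and $g$, then \eqref{eq:near} gives
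\[
\re\bigl(\rho_i-a_i(w)-y_{i,l}(w)\bigr)\le5\theta,\qquad|y_{i,l}(w)|\ge2\kappa-2\theta\ge\kappa.
\]
By Lemma \ref{lem:sector}(iii), the $l$-th term of $h_i$ has real part at least $\Lambda\kappa^k/3=2$ at $w$. The sum of the other terms has real part at least $-1$. Hence $\re\delta_w(h_i)\ge1$.
\end{proof}

\section{Spaces containing $\ell_1$}

When $X$ contains $\ell_1$, the sequences of Lemma \ref{lem:faces} need not exist, as the Schur property of $\ell_1$ shows. The conclusion nevertheless holds, and no separability is required.

\begin{thm}\label{thm:l1}
If $X$ contains an isomorphic copy of $\ell_1$, then $\M_z$ meets at least $2^{\mathfrak c}$ Gleason parts for every $z\in B_{X''}$.
\end{thm}

We start by embedding $L_1$ in $X'$, following the classical argument that originates in \cite{Pel}. The copy of $\ell_1$ maps onto $C([0,1]^2)$. Since $L_\infty([0,1]^2)$ is injective, we get an operator $T:X\to L_\infty([0,1]^2)$ with $\|T\|\le1$ and $T(\barB_X)\supset\beta\barB_{C([0,1]^2)}$ for some $\beta>0$. With $(r_i)$ the Rademacher functions, define
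\[
T_ix(s)=\int_0^1Tx(s,t)\,r_i(t)\,dt,\qquad (J_i\phi)(x)=\int_0^1\phi(s)\,T_ix(s)\,ds
\]
for $x\in X$ and $\phi\in L_1[0,1]$. Continuous functions norm $L_1([0,1]^2)$. From this and Bessel's inequality,
\begin{equation}\label{eq:J}
\beta\|\phi\|_1\le\|J_i\phi\|\le\|\phi\|_1,\qquad\sum_i|T_ix|^2\le\|x\|^2\quad\text{a.e.}
\end{equation}
In particular the functionals $J_i1$ satisfy \eqref{eq:y} with $q=2$, so \eqref{star} holds.

In this section $q=2$ and $k=3$, so $\Omega$ has $72$ elements. For $x\in B_{X''}$ and $y\in X'$ put
\[
\nu_x(y)=\inf_{a\in X'}\Bigl(\max_{\omega\in\Omega}\|a+\omega y\|-\re a(x)\Bigr).
\]
The maximum is at least $\max\{\|a\|,\|y\|\}$, so $(1-\|x\|)\|y\|\le\nu_x(y)\le\|y\|$. The role of the shift is now played by concentration of measure, in the spirit of Gromov and Milman \cite{GM}.

\begin{lem}\label{lem:rotate}
For $m\in\N$ and $0<\theta\le1$ there are numbers $d_0(m,\theta)$ with the following property. Let $x\in B_{X''}$ and $y_1,\dots,y_d\in\barB_{X'}$, and put $y_\zeta=\frac1d\sum_b\zeta_by_b$ for $\zeta\in\Omega^d$. There is a finite set $D\subset\barB_{X''}$ such that, whenever $d\ge d_0(m,\theta)$ and $f_1,\dots,f_m\in\barB_{X'}$, some $v\in D$ and $\zeta\in\Omega^d$ satisfy
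\[
\max_j|f_j(v-x)|\le\theta,\qquad\re y_\zeta(v)\ge\min_{\xi\in\Omega^d}\nu_x(y_\xi)-\theta .
\]
\end{lem}

\begin{proof}
Consider $(X')^\Omega$ with the maximum norm, and the real functional $a\mapsto\re a(x)$ on its subspace of constant families. By the proof of the Hahn--Banach theorem, this functional has an extension of norm at most one with value $\nu_x(y_\zeta)$ at $(\omega y_\zeta)_{\omega\in\Omega}$. So for each $\zeta$ we can fix $u_\omega(\zeta)\in X''$, $\omega\in\Omega$, with
\begin{equation}\label{eq:u}
\sum_\omega u_\omega(\zeta)=x,\quad\sum_\omega\|u_\omega(\zeta)\|\le1,\quad\re\sum_\omega\omega\,y_\zeta(u_\omega(\zeta))=\nu_x(y_\zeta).
\end{equation}
Let $D$ consist of the points $u/\max\{1,\|u\|\}$, where $u=\sum_\omega u_\omega(\zeta^\omega)$ and the $\zeta^\omega\in\Omega^d$ are arbitrary.

Let $f_1,\dots,f_m$ be given, and put $\alpha=\theta/6$. The $72(m+2)$ functions $\|u_\omega(\zeta)\|$, $f_j(u_\omega(\zeta))$ and $y_\zeta(u_\omega(\zeta))$ of $\zeta$ take values in the closed unit disc. By the pigeonhole principle, each of them oscillates by at most $\alpha/72$ on a common set $F\subset\Omega^d$ of uniform probability at least $1/K$, where $K$ depends only on $m$ and $\theta$.

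Let $\Delta(\zeta)$ be the Hamming distance from $\zeta$ to $F$, divided by $d$. Changing one coordinate changes $\Delta$ by at most $1/d$, so its variance is at most $1/d$ by the Efron--Stein inequality. Since $\Delta=0$ on $F$, its mean is at most $\sqrt{K/d}$. For $d\ge d_0:=K(72/\alpha)^2$, the mean of $\sum_\omega\Delta(\overline\omega\zeta)$ is thus at most $\alpha$. Hence there are $\zeta\in\Omega^d$ and $\zeta^\omega\in F$ such that each $\omega\zeta^\omega$ differs from $\zeta$ in at most $\alpha d$ places. In particular $\|y_\zeta-\omega y_{\zeta^\omega}\|\le2\alpha$.

Put $u=\sum_\omega u_\omega(\zeta^\omega)$, and compare with \eqref{eq:u} at a fixed $\xi\in F$. We get $\sum_\omega\|u_\omega(\zeta^\omega)\|\le1+\alpha$, $|f_j(u-x)|\le\alpha$, and
\[
\re y_\zeta(u)\ge\re\sum_\omega\omega\,y_{\zeta^\omega}(u_\omega(\zeta^\omega))-2\alpha(1+\alpha)\ge\nu_x(y_\xi)-5\alpha .
\]
The corresponding $v\in D$ is within $\alpha$ of $u$.
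\end{proof}

It remains to choose $y_1,\dots,y_d$ so that averaging them hardly decreases $\nu_x$. We do this by a variant of James's blocking argument for $\ell_1$ \cite{Jam}.

\begin{proof}[Proof of Theorem \ref{thm:l1}]
Put $\tau_i(x)=\int_0^1|T_ix|^2$. By Proposition \ref{prop:iterate}, applied to the constant sequence $z$, it suffices to show that $(X'',\tau)$ has the perturbation property. Let $\eps$, $(x_i)$ and $\W$ be given. Put
\[
r=\sup_i\|x_i\|,\qquad R=\frac2{1-r},\qquad\kappa=\frac{\beta(1-r)}4,\qquad\Lambda=6\kappa^{-4}.
\]
Choose $N$ with $1/N<\gamma\kappa$ and $72\Lambda(2/(\gamma N))^{1/2}\le\eps$, and then $\theta>0$ with $12RN^2\theta\le\kappa$.

\emph{Choice of the functionals.} For a dyadic interval $I$, let $\Phi(I)$ be the set of measurable functions of modulus $1/|I|$ on $I$ that vanish elsewhere. Define
\[
\mu_i(I)=\inf_{\phi\in\Phi(I)}\nu_{x_i}(J_i\phi),\qquad\mu=\sup_I\,\lim_{i,\W}\mu_i(I).
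\]
All these numbers lie in $[4\kappa,1]$. Fix $I_0$ with $\lim_{i,\W}\mu_i(I_0)>\mu-\theta$. Let $d_i$ be the largest power of two $d\le i$ for which
\[
\mu_i(I_0)>\mu-\theta\quad\text{and}\quad\mu_i(I_b)<\mu+\theta\quad(1\le b\le d),
\]
where $I_1,\dots,I_d$ is the division of $I_0$ into $d$ equal intervals. If there is no such $d$, put $h_i=0$ and $D_i=\emptyset$. Each fixed power of two qualifies for almost all $i$, so $\lim_{i,\W}d_i=\infty$.

Fix $i$ and write $d=d_i$. Choose $\phi_b\in\Phi(I_b)$ and $a_b\in X'$ such that $y_b=J_i\phi_b$ and $\rho_b=\max_\omega\|a_b+\omega y_b\|$ satisfy
\begin{equation}\label{eq:ab}
\rho_b-\re a_b(x_i)<\mu+\theta.
\end{equation}
Then $\|a_b\|\le\rho_b\le R$. Since $\frac1d\sum_b\zeta_b\phi_b\in\Phi(I_0)$, we have $\nu_{x_i}(y_\zeta)>\mu-\theta$ for all $\zeta\in\Omega^d$. Put $a=\frac1d\sum_ba_b$ and
\[
h_i=\frac\Lambda d\sum_{b=1}^d\sum_{\omega\in\Omega}H[a_b,\omega y_b,\rho_b,N].
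\]
Take $D$ from Lemma \ref{lem:rotate}, for $x_i$ and $y_1,\dots,y_d$. Let $D_i$ be the set of $v\in D$ such that $|a(v-x_i)|\le\theta$ and $\re y_\zeta(v)\ge\mu-2\theta$ for some $\zeta$. Property (P3) follows from that lemma, applied to $f_1,\dots,f_m,a/R$ with tolerance $\min\{1/m,\theta/R\}$.

\emph{Property} (P1). By the Cauchy--Schwarz inequality, for $x\in B_X$,
\[
\frac1d\sum_b|y_b(x)|^2\le\frac1{|I_0|}\int_{I_0}|T_ix|^2\le\frac{\tau_i(x)}{|I_0|}.
\]
The interval $I_0$ does not depend on $i$. So, by \eqref{eq:J}, the middle terms add up to at most one, however small $I_0$ is. Lemma \ref{lem:sector}(i),(ii), with $\eta=0$, and the choice of $N$ now give (P1) with $C=72\Lambda/|I_0|$.

\emph{Property} (P2). Given $v\in D_i$ and its $\zeta$, take $f=a/R$, $g=y_\zeta$ and $\sigma=\theta/R$. If $w\in\barB_{X''}$ is $\sigma$-close to $v$ on $f$ and $g$, then $|a(w-x_i)|\le2\theta$ and $\re y_\zeta(w)\ge\mu-3\theta\ge3\kappa$. Hence $|y_b(w)|\ge\kappa$ for at least $2\kappa d$ indices $b$. The numbers $s_b=\rho_b-a_b(w)-\zeta_by_b(w)$ have non-negative real parts, and averaging \eqref{eq:ab} gives
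\[
\frac1d\sum_b\re s_b\le(\mu+3\theta)-(\mu-3\theta)=6\theta.
\]
So $2RN^2\re s_b>1$ for at most $12RN^2\theta d\le\kappa d$ indices. Thus Lemma \ref{lem:sector}(iii) applies to $H[a_b,\zeta_by_b,\rho_b,N]$, with $|t|\ge\kappa$, for at least $\kappa d$ indices. These terms contribute at least $\Lambda\kappa^4/3=2$ to $\re h_i(w)$. By Lemma \ref{lem:sector}(ii), the others contribute at least $-\eps\ge-1$.
\end{proof}

For spaces with the Dunford--Pettis property we obtain a dichotomy.

\begin{cor}
Suppose that $X$ has the Dunford--Pettis property and $X'$ has the approximation property. Then either every fiber is a singleton, or every fiber over $B_{X''}$ meets at least $2^{\mathfrak c}$ Gleason parts. For $X$ isomorphic to $C(K)$, the first case occurs exactly when $K$ is scattered.
\end{cor}

\begin{proof}
If $X$ contains $\ell_1$, apply Theorem \ref{thm:l1}. Otherwise, every polynomial on $X$ is weakly continuous on bounded sets, and hence a uniform limit on $B_X$ of polynomials of finite type \cite[Ch.~2]{Din}. Then $X'$ generates $\A$ and the fibers are singletons. Finally, $C(K)$ contains $\ell_1$ if and only if $K$ is not scattered.
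\end{proof}

\section{Strong boundary points}

Recall that $\varphi\in\M$ is a \emph{strong boundary point} if, for each neighborhood $U$ of $\varphi$, some $f\in\A$ has $\|f\|=\varphi(f)=1$ and $|\psi(f)|<1$ for $\psi\notin U$. In that case $\GP(\varphi)=\{\varphi\}$. By the theorem of Bishop and de Leeuw \cite{BdL}, the strong boundary points are exactly the extreme points of the state space $\{\ell\in\A':\|\ell\|=\ell(1)=1\}$.

Example \ref{ex}(a) shows that an isometric hypothesis is needed to find such points in interior fibers. The space $X$ is \emph{uniformly $\C$-convex} if for every $\eps>0$ there is $\theta>0$ such that $\max_{|\lambda|\le1}\|x+\lambda w\|\ge1+\theta$ whenever $\|x\|=1$ and $\|w\|\ge\eps$. Uniformly convex spaces have this property, and so does every $L_1(\mu)$ \cite{Glo}. By local reflexivity, it passes to $X''$.

\begin{thm}\label{thm:sbp}
Let $X$ be uniformly $\C$-convex and satisfy \eqref{star}. Then, for every $z\in B_{X''}$, the fiber $\M_z$ contains at least $2^{\mathfrak c}$ strong boundary points. In particular, this holds if $X$ is infinite-dimensional and is either uniformly convex or an $L_1(\mu)$ space.
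\end{thm}

Arenson \cite{Are} showed that the complex extreme points of a compact convex set form the Choquet boundary of the algebra generated by the continuous complex affine functions. We need a quantitative version of one direction. Let $\Omega_4$ be the group of fourth roots of unity.

\begin{lem}\label{lem:levi}
Let $X$ be uniformly $\C$-convex and $0<\eps\le1$. There is $K>0$ with the following property. For all $x_0\in S_{X''}$ and $f\in\barB_{X'}$ there are $u_\omega\in K\barB_{X'}$, $\omega\in\Omega_4$, such that, with $\ell_\omega=u_\omega(x_0)-u_\omega$, the polynomial
\[
Q=8\sum_\omega\ell_\omega-\Bigl(\sum_\omega\omega\ell_\omega\Bigr)\Bigl(\sum_\omega\overline\omega\ell_\omega\Bigr)
\]
satisfies $\re Q\ge|f-f(x_0)|^2-40\eps$ on $\barB_{X''}$.
\end{lem}

\begin{proof}
The convex hull of $\Omega_4$ contains the disc of radius $1/2$. So the convex function $w\mapsto\max_\omega\|x_0+\omega w\|-1$, which is non-negative and vanishes at $0$, has a positive lower bound on $\{\|w\|=\eps\}$ that does not depend on $x_0$. Hence there is $K$, independent of $x_0$, with
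\begin{equation}\label{eq:cconv}
\|w\|\le\eps+K\bigl(\max_\omega\|x_0+\omega w\|-1\bigr)\qquad(w\in X'').
\end{equation}
We claim that $(f,K-\eps)$ lies in the norm closure of the convex set
\[
\Bigl\{\Bigl(\sum_\omega\omega u_\omega,\,t\Bigr):\ \sum_\omega\|u_\omega\|\le K,\ \ t\le\re\sum_\omega u_\omega(x_0)\Bigr\}\subset X'\times\R.
\]
Otherwise, some $w\in X''$ and $\lambda\ge0$ satisfy $\re f(w)+\lambda(K-\eps)>K\max_\omega\|\lambda x_0+\omega w\|$. By continuity and homogeneity we may take $\lambda=1$, which contradicts \eqref{eq:cconv}.

We thus find $u_\omega$ such that $g=\sum_\omega\omega u_\omega$ satisfies $\|g-f\|\le\eps$, and the numbers $\eps_\omega=\|u_\omega\|-\re u_\omega(x_0)\ge0$ add up to at most $2\eps$. Put $\phi=g-g(x_0)=-\sum_\omega\omega\ell_\omega$. On the ball we have $|\phi|\le4$ and $\re\ell_\omega\ge-\eps_\omega$. Therefore
\[
\re Q-|\phi|^2=\sum_\omega(\re\ell_\omega)\bigl(8+2\re(\overline\omega\phi)\bigr)\ge-32\eps .
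\]
Finally, $|\phi|^2\ge|f-f(x_0)|^2-8\eps$ on the ball.
\end{proof}

Let $\W$ be an ultrafilter on a countable set $I$, and let $(x_i)_{i\in I}\subset S_{X''}$ be $w^*$-convergent to $z$ along $\W$. A \emph{tube} is a set of the form
\begin{equation}\label{eq:tube}
V=\bigcup_{i\in W}V_i,\qquad V_i=\{x\in B_X:\ |f_{i,j}(x-x_i)|<\theta\text{ for }1\le j\le m\},
\end{equation}
where $W\in\W$, $m\in\N$, $\theta>0$ and $f_{i,j}\in\barB_{X'}$. By Goldstine's theorem the tubes are non-empty, and they form a filter base. So
\[
E=\bigcap_{V\text{ tube}}\overline{\{\delta_x:x\in V\}}^{\,w^*}
\]
is a non-empty compact set. Using functionals that do not depend on $i$, we see that $E\subset\M_z$.

\begin{prop}\label{prop:E}
Let $X$ be uniformly $\C$-convex. Suppose that $q\in\N$, $\kappa>0$ and $g_i,g_i'\in\barB_{X'}$ satisfy $|g_i(x_i)g_i'(x_i)|\ge\kappa$ for all $i$, and $\sum_i|g_ig_i'|^q\le1$ on $B_X$.
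\begin{enumerate}[\upshape(a)]
\item For each tube \eqref{eq:tube} and each $\eps>0$ there is $G\in\A$ with $|G|\le2\kappa^{-q-1}\sum_{i\in W}|g_ig_i'|^q$ and $\re G\ge-\eps$ on $B_X$, with $|G|\le\eps$ on $B_X\setminus V$, and with $\re\varphi(G)\ge1-\eps$ for all $\varphi\in E$.
\item $E$ contains a strong boundary point.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $P_i=g_ig_i'/(g_i(x_i)g'_i(x_i))$. Shrinking the sets $V_i$ only strengthens the assertion. So we may assume that $g_i$ and $g_i'$ are among the $f_{i,j}$, and that $\theta$ is so small that $|\arg P_i^{q+1}|\le\pi/4$ on $V_i$. Choose $N$ with $\kappa^{-q-1}(N\theta^2)^{-1/2}\le\eps$. Adding $m$ polynomials from Lemma \ref{lem:levi}, we get $Q_i$ with $Q_i(x_i)=0$ and
\[
\re Q_i\ge\sum_j|f_{i,j}-f_{i,j}(x_i)|^2-\frac1{2N}.
\]
Define $h_i=P_i^{q+1}(1+NQ_i)^{-1/2}$ and $G=\sum_{i\in W}h_i$. Then $|h_i|\le2\kappa^{-q-1}|g_ig_i'|^q$, and $\|dh_i\|$ is at most a constant, independent of $i$, times $|g_ig_i'|^q$. Hence $G\in\A$. On $V_i$ we have $\re h_i\ge0$, and outside $V_i$ we have $|h_i|\le\eps|g_ig_i'|^q$. This gives the three estimates on $B_X$, and also $\re(G-h_i)\ge-\eps$ for $i\in W$.

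Each $h_i$ is a function of $4m+2$ uniformly bounded functionals, with a modulus of continuity independent of $i$, and $h_i(x_i)=1$. So for every $\sigma>0$ there is a tube $\bigcup_{i\in W}V_i'$ with $|h_i-1|\le\sigma$ on $V_i'$. On this tube $\re G\ge1-\sigma-\eps$, and the same follows on $E$. Let $\sigma\to0$.

(b) Let $\Gamma$ be the closure in $\M$ of $\{\delta_x:x\in B_X\}$, and $\Gamma_V$ that of $\{\delta_x:x\in V\}$. Every state of $\A$ is represented by a regular probability measure on $\Gamma$. Let $\Sigma$ be the compact convex set of states represented by probability measures on $E$.

Take $G$ from (a), and put $F=\bigl(1+\eps^{-1/2}(G+\eps)\bigr)^{-1}\in\A$. Regarded as a function on $\Gamma$, it satisfies $\re F\ge0$ everywhere, $|F|\le\sqrt\eps$ on $E$, and $|F-1|\le2\sqrt\eps$ on $\Gamma\setminus\Gamma_V$. If a probability measure $\lambda$ on $\Gamma$ represents $\ell\in\Sigma$, then
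\[
(1-2\sqrt\eps)\,\lambda(\Gamma\setminus\Gamma_V)\le\re\ell(F)\le\sqrt\eps .
\]
Letting $\eps\to0$, we find that the support of $\lambda$ lies in every $\Gamma_V$, and hence in $E$. It follows that $\Sigma$ is a face of the state space. An extreme point of $\Sigma$ is represented by a point mass on $E$ and is an extreme state. It is therefore a strong boundary point.
\end{proof}

To finish we use differences of two vectors and products of two functionals, as is done for $\ell_1$ in \cite[Sect.~4]{CDR}.

\begin{proof}[Proof of Theorem \ref{thm:sbp}]
Take $(y_n)$ as in \eqref{eq:y}, and $v_n\in\barB_X$ with $y_n(v_n)=\beta/2$. Let $\mathcal T$ consist of the single weight $\tau_n=|y_n|^q$. Fix a free ultrafilter $\U$, and let $\W$ be the ultrafilter on the pairs $n<m$ given by the iterated limit $\lim_{n,\U}\lim_{m,\U}$.

Along $\W$, the differences $v_n-v_m$ tend weakly to $0$. The numbers $y_n(z)$, $y_m(z)$, $y_m(v_n)$ and $y_n(v_m)$ tend to $0$ as well. For the last one, note that $\lim_{m,\U}y_n(v_m)=y_n(v)$, where $v\in X''$ is the $w^*$-limit of $(v_m)$ along $\U$. In particular $\lim_\W\|v_n-v_m\|\ge\beta/2$.

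When $v_n\ne v_m$, choose $s_{n,m}>0$ so that $x_{n,m}=z+s_{n,m}(v_n-v_m)$ has norm one. Then $(1-\|z\|)/2\le s_{n,m}\le2/\|v_n-v_m\|$. Hence $x_{n,m}\to z$ in the $w^*$-topology along $\W$, and
\[
\lim_\W|y_n(x_{n,m})\,y_m(x_{n,m})|\ge\frac{\beta^2(1-\|z\|)^2}{16}=:2\kappa.
\]
So Proposition \ref{prop:E} applies on some set of pairs $I\in\W$, with $g_{(n,m)}=y_n$ and $g'_{(n,m)}=y_m$. It gives a strong boundary point $\varphi\in E\subset\M_z$. For $M\in\U$, the set $W=\{(n,m)\in I:n\in M\}$ belongs to $\W$, and $\sum_W|y_ny_m|^q\le\tau_M$. By Proposition \ref{prop:E}(a), $\varphi$ detects $\U$. Now apply Lemma \ref{lem:count} to the set of strong boundary points in $\M_z$.

For the last assertion, uniformly convex spaces have nontrivial type, and infinite-dimensional $L_1(\mu)$ spaces contain $\ell_1$.
\end{proof}

\begin{rem}
If $X$ is uniformly convex, we can make the sets $V_i$ uniformly small in norm by using functionals that norm the points $x_i$. Then $E=\{\lim_\W\delta_{x_i}\}$. Now let $1<p<\infty$, $z\in B_{\ell_p}$ and $s=(1-\|z\|^p)^{1/p}$. Apply Proposition \ref{prop:E} to the normalizations of the vectors $(z(1),\dots,z(n),s,0,\dots)$, whose norms tend to one, with $g_n=g_n'=e_{n+1}'$ and $q\ge p$. It follows that every homomorphism constructed in \cite[Thm.~3.2]{CDR} is a strong boundary point. Its Gleason part is thus a singleton, which was obtained in \cite[Prop.~3.12]{CDR} under the assumption that the corona is empty.
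\end{rem}

\begin{thebibliography}{99}

\bibitem{AK} F. Albiac and N. J. Kalton, \textit{Topics in Banach space theory}, Springer, 2006.

\bibitem{Are} E. L. Arenson, Gleason parts and Choquet boundary of a function algebra on a convex compactum, \textit{J. Soviet Math.} 22 (1983), 1832--1834.

\bibitem{ACLM} R. M. Aron, D. Carando, S. Lassalle and M. Maestre, Cluster values of holomorphic functions of bounded type, \textit{Trans. Amer. Math. Soc.} 368 (2016), 2355--2369.

\bibitem{ACG} R. M. Aron, B. J. Cole and T. W. Gamelin, Spectra of algebras of analytic functions on a Banach space, \textit{J. Reine Angew. Math.} 415 (1991), 51--93.

\bibitem{ADLM} R. M. Aron, V. Dimant, S. Lassalle and M. Maestre, Gleason parts for algebras of holomorphic functions in infinite dimensions, \textit{Rev. Mat. Complut.} 33 (2020), 415--436.

\bibitem{AFGM} R. M. Aron, J. Falc\'o, D. Garc\'ia and M. Maestre, Analytic structure in fibers, \textit{Studia Math.} 240 (2018), 101--121.

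\bibitem{BdL} E. Bishop and K. de Leeuw, The representations of linear functionals by measures on sets of extreme points, \textit{Ann. Inst. Fourier} 9 (1959), 305--331.

\bibitem{BFT} J. Bourgain, D. H. Fremlin and M. Talagrand, Pointwise compact sets of Baire-measurable functions, \textit{Amer. J. Math.} 100 (1978), 845--886.

\bibitem{CDR} D. Carando, V. Dimant and J. T. Rodr\'iguez, New insights into Gleason parts for an algebra of holomorphic functions, arXiv:2512.11640.

\bibitem{CGJ} B. J. Cole, T. W. Gamelin and W. B. Johnson, Analytic disks in fibers over the unit ball of a Banach space, \textit{Michigan Math. J.} 39 (1992), 551--569.

\bibitem{DLM} V. Dimant, S. Lassalle and M. Maestre, Fibers and Gleason parts for the maximal ideal space of $\A_u(B_{\ell_p})$, arXiv:2409.13889.

\bibitem{Din} S. Dineen, \textit{Complex analysis on infinite dimensional spaces}, Springer, 1999.

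\bibitem{FJ} J. Farmer and W. B. Johnson, Polynomial Schur and polynomial Dunford--Pettis properties, \textit{Contemp. Math.} 144 (1993), 95--105.

\bibitem{Gam} T. W. Gamelin, \textit{Uniform algebras}, Prentice-Hall, 1969.

\bibitem{Gle} A. M. Gleason, Function algebras, in \textit{Seminars on analytic functions}, vol.~2, Institute for Advanced Study, Princeton, 1957, 213--226.

\bibitem{Glo} J. Globevnik, On complex strict and uniform convexity, \textit{Proc. Amer. Math. Soc.} 47 (1975), 175--178.

\bibitem{GM} M. Gromov and V. D. Milman, A topological application of the isoperimetric inequality, \textit{Amer. J. Math.} 105 (1983), 843--854.

\bibitem{Jam} R. C. James, Uniformly non-square Banach spaces, \textit{Ann. of Math.} 80 (1964), 542--550.

\bibitem{Lem} H. Lemberg, Nouvelle d\'emonstration d'un th\'eor\`eme de J.-L. Krivine sur la finie repr\'esentation de $\ell_p$ dans un espace de Banach, \textit{Israel J. Math.} 39 (1981), 341--348.

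\bibitem{OR} E. Odell and H. P. Rosenthal, A double-dual characterization of separable Banach spaces containing $\ell^1$, \textit{Israel J. Math.} 20 (1975), 375--384.

\bibitem{Pel} A. Pe{\l}czy\'nski, On Banach spaces containing $L_1(\mu)$, \textit{Studia Math.} 30 (1968), 231--246.

\bibitem{Ros} H. P. Rosenthal, Some recent discoveries in the isomorphic theory of Banach spaces, \textit{Bull. Amer. Math. Soc.} 84 (1978), 803--831.

\bibitem{Sch} I. J. Schark, Maximal ideals in an algebra of bounded analytic functions, \textit{J. Math. Mech.} 10 (1961), 735--746.

\end{thebibliography}

\end{document}
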